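\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[width=5.65in,height=7.85in,centering]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\oS{{\overline{S}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Plus-one generation by unique factorization]{Plus-one generation for
multiarrangements by unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an elementary proof of a theorem of Abe and Denham~\cite{AD}:
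  lowering one multiplicity of a free multiarrangement by one leaves the
  logarithmic derivations free or strongly plus-one generated, and raising it
  by one does the same for the logarithmic $1$-forms.  In both cases, the
  restrictions of a basis to the hyperplane satisfy a single primitive linear
  relation, and this relation supplies the extra generator.  The argument needs
  no surjection theorem, sheaf cohomology or induction, and works over any
  field.  A separate computation in rank two recovers the degree of the extra
  generator.
\end{abstract}

\maketitle

\section{Introduction}
Let $\K$ be a field and $S=\K[x_1,\ldots,x_\ell]$ the ring of polynomials on
$V=\K^\ell$.  We grade the derivations $\Der S$ and the polynomial forms
$\Omega^p_V$ so that each $\partial_j=\partial/\partial x_j$ and each $dx_j$
has degree zero.  A \emph{multiarrangement} $(\A,m)$ consists of finitely many
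linear hyperplanes $K=\ker\alpha_K$ of $V$, with multiplicities $m(K)\geq1$.
Put $Q(m):=\prod_{K\in\A}\alpha_K^{m(K)}$ and $\abs{m}:=\deg Q(m)$.  The
\emph{logarithmic derivations} and \emph{logarithmic $1$-forms} are
\begin{align*}
  D(\A,m)&:=\set{\theta\in\Der S\mid
    \theta(\alpha_K)\in\alpha_K^{m(K)}S\text{ for all }K\in\A},\\
  \Omega^1(\A,m)&:=\set{\eta/Q(m)\mid \eta\in\Omega^1_V,\
    \eta\wedge d\alpha_K\in\alpha_K^{m(K)}\Omega^2_V\text{ for all }K\in\A}.
\end{align*}
Both are graded $S$-modules of rank $\ell$, and the natural pairing identifies
each with the dual of the other \cite{Sa,Z}.  One calls $(\A,m)$ \emph{free}
with exponents $(d_1,\ldots,d_\ell)$ when $D(\A,m)$ has a homogeneous basis in
these degrees.  By duality, it is the same to ask for a basis of
$\Omega^1(\A,m)$ in degrees $-d_1,\ldots,-d_\ell$.

Throughout, we fix $H\in\A$ and write $m'$ for the multiplicity that agrees
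with $m$ except that $m'(H)=m(H)-1$.  The definitions above still apply if
$m'(H)=0$, in which case $H$ has simply been deleted.  The addition-deletion
theorems of Terao~\cite{T1} and of Abe, Terao and Wakefield~\cite{ATW} give
conditions for freeness to pass between $m$ and $m'$.  Our subject is what
happens when it does not.

\subsection*{SPOG modules}
The answer uses the following notion from \cite{A1,AD}.

\begin{define}\label{def:SPOG}
  A graded $S$-module $N$ is \emph{strongly plus-one generated} (SPOG), with
  \emph{exponents} $(d_1,\ldots,d_\ell)$ and \emph{level} $d$, if it has a
  minimal free resolution
  \[
  0\longrightarrow S[-d-1]\xrightarrow{(f_1,\ldots,f_\ell,\alpha)}
  \bigoplus_{i=1}^\ell S[-d_i]\oplus S[-d]\longrightarrow N\longrightarrow 0
  \]
  in which $\alpha$ is a nonzero linear form.  A multiarrangement is
  \emph{SPOG} if its module of logarithmic derivations is SPOG, and \emph{dual
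  SPOG} if its module of logarithmic $1$-forms is.
\end{define}

We will give a new proof of the main result of Abe and Denham.

\begin{theorem}[{\cite[Thm.\ 3.9]{AD}}]\label{thm:main}
  Let $(\A,m)$ be a multiarrangement and $H\in\A$.
  \begin{itemize}
  \item[(1)] If $(\A,m)$ is free with exponents $(d_1,\ldots,d_\ell)$, then
    $(\A,m')$ is free, or SPOG with exponents $(d_1,\ldots,d_\ell)$.
  \item[(2)] If $(\A,m')$ is free with exponents $(d_1,\ldots,d_\ell)$, then
    $(\A,m)$ is free, or dual SPOG with exponents $(-d_1,\ldots,-d_\ell)$.
  \end{itemize}
\end{theorem}

Their proof also determines the level, in terms of the Euler multiplicity $m^*$
(Definition~\ref{def:euler}), and we recover this as well.

\begin{prop}[\cite{AD}]\label{prop:level}
  In the non-free case of Theorem~\ref{thm:main}, one may take the level to be
  $\abs{m}-\abs{m^*}-1$ in (1) and $\abs{m^*}-\abs{m}$ in (2).
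\end{prop}

\subsection*{Earlier proofs}
For simple arrangements, part (1) is due to Abe~\cite[Thm.\ 1.4]{A1}, whose
proof lifts a derivation from the Ziegler restriction.  The proof of the full
theorem in \cite{AD} passes to logarithmic forms and multivector fields of
order $\ell-1$.  It obtains the extra generator from a free surjection theorem,
which is proved by induction on rank and sheaf cohomology.  Terao's polynomial
$B$, and an analogue of it for forms, then show that no further generator is
needed.  For simple arrangements, Abe~\cite{A2} later streamlined the deduction
by means of his $B$-sequences, still relying on a surjection theorem.

Each of these arguments first predicts the degree of the extra generator, and
then has to show that an element of that degree exists.  We avoid this
existence problem by looking at the kernel of restriction to $H$ instead of its
image.  On a free module, restriction is given by an $\ell\times(\ell-1)$
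matrix of full rank over a polynomial ring, and unique factorization shows that
the kernel of such a matrix is cyclic.  This proves both parts of
Theorem~\ref{thm:main} in \S\ref{sec:relation}, with no outside input except
the duality recalled above.  The Euler multiplicity enters only in
\S\ref{sec:level}, where we prove Proposition~\ref{prop:level}.

\section{Restriction and the extra generator}\label{sec:relation}

In this section we prove Theorem~\ref{thm:main}.  Choose coordinates with
$\alpha_H=x_1$, and write
\[
n:=m(H),\qquad Q(m)=x_1^nP,\qquad Q(m')=x_1^{n-1}P.
\]
Let $f\mapsto\overline f$ denote the quotient map $S\to\oS:=S/(x_1)$, and note
that $\overline P\neq0$.  We also regard $\oS$ as the subring
$\K[x_2,\ldots,x_\ell]$ of $S$.

\begin{lemma}\label{lem:key}
  Let $F$ be a free $S$-module with homogeneous basis $e_1,\ldots,e_\ell$.  Let
  $\rho\colon F\to\oS^{\ell-1}$ be a homogeneous $S$-linear map, of any degree,
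  whose image has rank $\ell-1$ over $\oS$.  Then
  \[
  N:=x_1^{-1}\ker\rho\subseteq x_1^{-1}F
  \]
  equals $F+S\varphi$ for a homogeneous element $\varphi$.  Moreover, $N$ is
  free, or SPOG with exponents $(\deg e_1,\ldots,\deg e_\ell)$ and level
  $\deg\varphi$.
\end{lemma}

\begin{proof}
  An element $\sum_i f_ie_i$ lies in $\ker\rho$ exactly when
  $(\overline f_1,\ldots,\overline f_\ell)$ is a linear relation among the
  vectors $\rho(e_1),\ldots,\rho(e_\ell)$.  These $\ell$ vectors span a space
  of dimension $\ell-1$ over the fraction field of $\oS$, so over that field
  their relations form a line.  Since $\rho$ is homogeneous, there is a nonzero
  relation $h=(h_1,\ldots,h_\ell)\in\oS^\ell$ for which $\sum_ih_ie_i$ is
  homogeneous.  After dividing by a greatest common divisor, we may assume that
  the $h_i$ have no common factor.

  Every relation in $\oS^\ell$ has the form $(a/b)h$ with $a,b\in\oS$ coprime.
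  Then $b$ divides each $h_i$, so it is a unit.  The relations are therefore
  the $\oS$-multiples of $h$, and $\ker\rho=x_1F+S\sum_ih_ie_i$.  In other
  words,
  \begin{equation}\label{eq:phi}
    N=F+S\varphi,\qquad\text{where}\quad
    \varphi:=\frac{h_1e_1+\cdots+h_\ell e_\ell}{x_1}.
  \end{equation}

  Now suppose that $\sum_ig_ie_i+g\varphi=0$ with $g_i,g\in S$.  Then
  $x_1g_i=-gh_i$ for all $i$.  Some $h_i$ is not divisible by $x_1$, so
  $g=ux_1$ for some $u\in S$, and then $g_i=-uh_i$ for all $i$.  With
  $d:=\deg\varphi$, we obtain a free resolution
  \[
  0\longrightarrow S[-d-1]\xrightarrow{(-h_1,\ldots,-h_\ell,x_1)}
  F\oplus S[-d]\longrightarrow N\longrightarrow0.
  \]
  If some $h_i$ is a nonzero constant, the relation eliminates $e_i$, and $N$
  is free.  Otherwise the resolution is minimal, and $N$ is SPOG.
\end{proof}

\begin{rem}
  The first two paragraphs of the proof are an elementary instance of the
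  standard fact that a reflexive module of rank one over a factorial ring is
  free (compare \cite[Prop.\ 1.9]{Har}).  Related ideas have appeared in this
  subject before.  Abe removes a common factor modulo $\alpha_H$ from two
  coefficients in proving an addition theorem in \cite[\S4]{A1}.  For plane
  curves, Dimca~\cite{Dim} uses that a torsion-free sheaf of rank one on a
  smooth curve is invertible.  Chu~\cite[\S3]{Chu} shows that, for an
  arrangement already known to be SPOG, the other coefficients of the relation
  have no common factor modulo the linear one.
\end{rem}

It remains to apply the lemma to the two restriction maps, which for simple
arrangements go back to Terao~\cite{T1} and Ziegler~\cite{Z2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
  Take $F=D(\A,m)$ and
  \[
  \rho(\theta):=\bigl(\overline{\theta(x_2)},\ldots,
  \overline{\theta(x_\ell)}\bigr).
  \]
  The derivations $P\partial_2,\ldots,P\partial_\ell$ belong to $F$ and map to
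  $\overline P$ times the standard basis, so the image has rank $\ell-1$.
  Since $x_1$ divides $\theta(x_1)$ for every $\theta\in F$, we have
  $\ker\rho=F\cap x_1\Der S$.  For $\theta\in\Der S$, the conditions
  $x_1\theta\in D(\A,m)$ and $\theta\in D(\A,m')$ are equivalent, because $x_1$
  is prime to $\alpha_K$ for $K\neq H$.  Thus $x_1^{-1}\ker\rho=D(\A,m')$, and
  Lemma~\ref{lem:key} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
  Take $F=\Omega^1(\A,m')$.  For $\omega=\eta/Q(m')\in F$ with
  $\eta=\sum_jf_j\,dx_j$, the defining condition at $H$ says that $x_1^{n-1}$
  divides $f_2,\ldots,f_\ell$.  So we may set
  \[
  \rho(\omega):=\Bigl(\overline{f_2/x_1^{n-1}},\ldots,
  \overline{f_\ell/x_1^{n-1}}\Bigr).
  \]
  (These are the coefficients of the restriction of $P\omega$ to $H$.)  The
  forms $dx_2,\ldots,dx_\ell$ belong to $F$ and map to $\overline P$ times the
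  standard basis, so the image has rank $\ell-1$.  The conditions on the
  numerator $\eta$ in the definitions of $\Omega^1(\A,m')$ and $\Omega^1(\A,m)$
  differ only at $H$, where the latter requires $x_1^n$ to divide
  $f_2,\ldots,f_\ell$.  Hence $\eta/Q(m)\in\Omega^1(\A,m)$ if and only if
  $\eta/Q(m')\in\ker\rho$.  Thus $x_1^{-1}\ker\rho=\Omega^1(\A,m)$, and
  Lemma~\ref{lem:key} applies.
\end{proof}

Formula \eqref{eq:phi} gives the extra generator explicitly.

\begin{example}\label{ex:circuit}
  Let $\ell\geq3$, $s=x_1+\cdots+x_\ell$, and
  $Q(m)=x_1s^{a_1}x_2^{a_2}\cdots x_\ell^{a_\ell}$, where all $a_i\geq1$.  Then
  $\Omega^1(\A,m')$ has the basis $e_1=ds/s^{a_1}$ and $e_j=dx_j/x_j^{a_j}$ for
  $j\geq2$.  On $H$ we have $d\overline s=dx_2+\cdots+dx_\ell$, so
  $h=(-\overline s^{\,a_1},x_2^{a_2},\ldots,x_\ell^{a_\ell})$ and
  \[
  \varphi=\frac1{x_1}\Bigl(dx_2+\cdots+dx_\ell
  -\frac{\overline s^{\,a_1}}{s^{a_1}}\,ds\Bigr).
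  \]
  No entry of $h$ is constant, so $(\A,m)$ is dual SPOG with exponents
  $(-a_1,\ldots,-a_\ell)$ and level $-1$.
\end{example}

\section{The level}\label{sec:level}

Here we compute the degree of the element $\varphi$ in \eqref{eq:phi}, which
proves Proposition~\ref{prop:level}.  Let
$\A^H:=\set{K\cap H\mid K\in\A,\ K\neq H}$.  For $X\in\A^H$, let $(\A_X,m_X)$
consist of the hyperplanes containing $X$, with their multiplicities.

\begin{define}[\cite{ATW}]\label{def:euler}
  Choose $x_2$ so that $X=\set{x_1=x_2=0}$.  The module $D(\A_X,m_X)$ has a
  homogeneous basis $\theta_X,\psi_X,\partial_3,\ldots,\partial_\ell$, where
  $\theta_X$ and $\psi_X$ are derivations of $\K[x_1,x_2]$, and $x_1$ divides
  $\psi_X$ but not $\theta_X$.  The \emph{Euler multiplicity} of $X$ is
  $m^*(X):=\deg\theta_X$.  We put $\abs{m^*}:=\sum_{X\in\A^H}m^*(X)$.
\end{define}

By Saito's criterion for multiarrangements \cite{Z}, the exponents of a free
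multiarrangement add up to its total multiplicity.  In particular,
$\deg\psi_X=\abs{m_X}-m^*(X)$.

Both levels are governed by one ideal of $\oS$, namely
\[
J:=\set{\overline{\theta(x_1)/x_1^{n-1}}\;\middle|\;\theta\in D(\A,m')}.
\]

\begin{lemma}\label{lem:B}
  The ideal $J$ is nonzero, and the greatest common divisor $B$ of its elements
  is homogeneous of degree $\abs{m}-n-\abs{m^*}$.
\end{lemma}

\begin{rem}
  Up to a power of $x_1$, this $B$ is the polynomial of Terao~\cite{T1} and
  of \cite[\S3]{ATW}.  The local computation below is essentially theirs, and
  we include it for completeness.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
  Since $x_1^{n-1}P\partial_1\in D(\A,m')$, we have $\overline P\in J$.  So $B$
  divides $\overline P$, and each prime factor of $B$ is the equation of some
  $X\in\A^H$.  Fix $X=\set{x_1=x_2=0}$, let $J_X$ be the ideal defined like $J$
  for $(\A_X,m_X)$, and let $u:=Q(m)/Q(m_X)$.  The inclusions
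  \[
  u\,D(\A_X,m'_X)\subseteq D(\A,m')\subseteq D(\A_X,m'_X)
  \]
  give $\overline uJ_X\subseteq J\subseteq J_X$, and $x_2$ does not divide
  $\overline u$.  Hence $J$ and $J_X$ are divisible by the same powers of
  $x_2$.

  Apply the proof of Theorem~\ref{thm:main}(1) to the basis in
  Definition~\ref{def:euler}.  Since $\rho(\psi_X)=0$, we may take
  $\varphi=\psi_X/x_1$, so $D(\A_X,m'_X)=D(\A_X,m_X)+S\psi_X/x_1$.  The first
  summand contributes zero to $J_X$, so $J_X$ is generated by
  $\overline{\psi_X(x_1)/x_1^n}$.  This is a nonzero homogeneous polynomial in
  $x_2$ alone.  The exponent of $x_2$ in $B$ is therefore its degree, which is
  $\abs{m_X}-n-m^*(X)$.

  Finally, each $K\neq H$ in $\A$ contains exactly one $X\in\A^H$, so
  $\sum_X(\abs{m_X}-n)=\abs{m}-n$.  Summing over $X$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
  In case (1), we have $D(\A,m')=D(\A,m)+S\varphi$, so $J$ is generated by
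  $\overline{\varphi(x_1)/x_1^{n-1}}$.  This generator is a nonzero scalar
  multiple of $B$, and
  \[
  \deg\varphi=\deg B+n-1=\abs{m}-\abs{m^*}-1.
  \]

  In case (2), let $\theta_1,\ldots,\theta_\ell$ be the basis of $D(\A,m')$
  dual to $e_1,\ldots,e_\ell$.  The form $dx_1/x_1^{n-1}=P\,dx_1/Q(m')$ lies in
  $\ker\rho$, and it equals $\sum_ig_ie_i$ with $g_i=\theta_i(x_1)/x_1^{n-1}$.
  So $(\overline g_1,\ldots,\overline g_\ell)$ is an $\oS$-multiple of $h$.
  The $\overline g_i$ generate $J$ and the $h_i$ have no common factor, so the
  multiplier is $B$, up to a nonzero scalar.  Thus $\sum_ig_ie_i$ has the same
  degree as $B\sum_ih_ie_i=Bx_1\varphi$.  That is,
  $1-n=\deg B+1+\deg\varphi$, and
  \[
  \deg\varphi=-n-\deg B=\abs{m^*}-\abs{m}.\qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1}
T.~Abe, \emph{Plus-one generated and next to free arrangements of hyperplanes},
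Int. Math. Res. Not. IMRN (2021), no.~12, 9233--9261.

\bibitem{A2}
T.~Abe, \emph{Addition-deletion theorems for the Solomon--Terao polynomials and
$B$-sequences of hyperplane arrangements}, arXiv:2305.10283.

\bibitem{AD}
T.~Abe and G.~Denham, \emph{Deletion-restriction for logarithmic forms on
multiarrangements}, arXiv:2203.04816.

\bibitem{ATW}
T.~Abe, H.~Terao and M.~Wakefield, \emph{The Euler multiplicity and
addition-deletion theorems for multiarrangements}, J. Lond. Math. Soc. (2)
\textbf{77} (2008), 335--348.

\bibitem{Chu}
J.~Chu, \emph{Generalizing Saito's criterion for nonfree arrangements},
arXiv:2603.21101.

\bibitem{Dim}
A.~Dimca, \emph{On free and plus-one generated curves arising from free curves
by addition-deletion of a line}, arXiv:2310.08972.

\bibitem{Har}
R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980),
121--176.

\bibitem{Sa}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector
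fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{T1}
H.~Terao, \emph{Arrangements of hyperplanes and their freeness I, II}, J. Fac.
Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 293--320.

\bibitem{Z2}
G.~M. Ziegler, \emph{Combinatorial construction of logarithmic differential
forms}, Adv. Math. \textbf{76} (1989), 116--154.

\bibitem{Z}
G.~M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness},
Singularities (Iowa City, IA, 1986), Contemp. Math., vol.~90, Amer. Math. Soc.,
Providence, RI, 1989, pp.~345--359.

\end{thebibliography}

\end{document}
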